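\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{cor}{Corollary}

\title[Common hypercyclic vectors for direct sums]{Common hypercyclic vectors for direct sums of multiples of backward shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\footnotetext[1]{Keywords: hypercyclic vector, backward shift, rectifiable curve}
\footnotetext[2]{2020 {\it Mathematics Subject Classification}: 47A16, 47B37, 28A75}

\begin{abstract}
We give a sharp integral condition on a set $K\subset(0,\infty)^d$ under which the operators $z_1B\oplus\dots\oplus z_dB$ with $(\ln|z_1|,\dots,\ln|z_d|)\in K$ have a common hypercyclic vector. We show that the existence of such a vector is not invariant under translations of $K$, and we characterize the compact sets for which it survives every translation.
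\end{abstract}
\maketitle

\setcounter{section}{-1}

\section{Introduction}

This paper is about the families of direct sums of multiples of the backward shift that share a vector with dense orbit.

A vector $x$ is {\it hypercyclic} for an operator $T$ if the set $\{T^nx,\ n\ge0\}$ is dense in the underlying space. Let $B(a_0,a_1,\dots)=(a_1,a_2,\dots)$ be the backward shift on the complex space $\ell^2$. Rolewicz \cite{R} proved that $zB$ has a hypercyclic vector when $|z|>1$. Answering a question of Salas, Abakumov and Gordon \cite{AG} (and, independently, Peris) found one vector that serves for all these $z$. Costakis and Sambarino \cite{CS} showed that such vectors form a dense $G_\delta$ set.

Call a set $\Lambda\subset\R_+^d=(0,\infty)^d$ {\it admissible} if some vector of $(\ell^2)^d$ is hypercyclic for all the operators
$$
z_1B\oplus\dots\oplus z_dB,\qquad z\in\C^d,\quad(\ln|z_1|,\dots,\ln|z_d|)\in\Lambda .
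$$
The theorem of \cite{AG} says that $\R_+$ is admissible. Borichev observed that admissible subsets of $\R_+^2$ have zero area (see the journal version of \cite{AG}). Bayart and Matheron \cite{BM} proved that monotone Lipschitz curves are admissible.

The work closest to ours is that of Bayart, Costa and Menet \cite{BCM}. They expressed the admissibility of $\sigma$-compact sets through the existence of certain finite coverings. They proved that all Lipschitz curves and all sets of homogeneous box dimension less than $1$ are admissible. They also showed that $\dim_H\Lambda\le1$ is necessary but not sufficient, and they left open the case of the four-corner Cantor set of ratio $1/4$. Costa \cite{Co} reached the critical dimension for sets having a homogeneous system of coverings in which consecutive pieces touch. For more general families of operators, Costa, Ernst, Mestiri and Mouze \cite{CEMM} recently related existence and non-existence to the growth of Lipschitz constants and to the Hausdorff dimension of the parameter set.

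Our main condition involves length rather than dimension. For a compact set $K\subset\R^d$, let $L(K,r)$ be $1$ plus the infimum of the lengths of the paths that pass within distance $r$ of every point of $K$.

\begin{thm}\label{main}
Let $\Lambda\subset\R_+^d$ be a countable union of compact sets $K$, each of which satisfies
\begin{equation}\label{test}
\int_0^1\frac{dr}{r\,L(K,r)}=\infty .
\end{equation}
Then $\Lambda$ is admissible, and the common hypercyclic vectors form a dense $G_\delta$ set.

Conversely, if $d\ge2$ and $\Phi\colon(0,1]\to[1,\infty)$ is nonincreasing with $\int_0^1\frac{dr}{r\Phi(r)}<\infty$, then there is a non-admissible curve $K\subset\R_+^d$ with $L(K,r)=O(\Phi(r))$.
\end{thm}

The results of \cite{AG} and \cite{BCM} on intervals and Lipschitz curves are the case of bounded $L$. Let $\cN(K,r)$ be the least number of points of $K$ such that every point of $K$ is within distance $r$ of one of them.

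\begin{cor}
Let $d\ge2$.

{\rm(a)} Let $\omega$ be continuous, increasing and concave on $[0,1]$, with $\omega(0)=0$. All curves $\varphi\colon[0,1]\to\R_+^d$ with $|\varphi(s)-\varphi(t)|\le\omega(|s-t|)$ have admissible range if and only if Osgood's condition $\int_0^1dt/\omega(t)=\infty$ holds.

{\rm(b)} A compact set $K\subset\R_+^d$ with $\cN(K,r)=O(\frac1r\ln\ln\frac1r)$ is admissible. This fails with $(\ln\ln\frac1r)^\alpha$ in place of $\ln\ln\frac1r$, for every $\alpha>1$.

{\rm(c)} Let $K\subset\R_+^2$ be the four-corner Cantor set whose $k$-th level consists of $4^k$ squares of side $\ell_k$, where $\ell_{k+1}\le\ell_k/3$. Then $K$ is admissible if and only if
$$
\sum_{k\ge0}\frac{\ln(\ell_k/\ell_{k+1})}{\ell_0+4\ell_1+\dots+4^k\ell_k}=\infty .
$$
\end{cor}

In particular, the Cantor set of ratio $1/4$ is admissible. So is every set of packing dimension less than $1$. So is the graph of the Takagi function (moved into $\R_+^2$), which appears among the problems in \cite{Co}: its modulus of continuity is $O(t\ln\frac et)$. Together with \cite{BCM}, part (b) shows that a self-similar set with the open set condition is admissible exactly when its dimension is at most $1$.

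If the first multiplier ranges over all $|z_1|>1$, as in \cite{AG}, and the others range over a compact set, the problem has a complete solution.

\begin{thm}\label{cyl}
Let $d\ge2$ and let $E\subset\R_+^{d-1}$ be compact. The set $\R_+\times E$ is admissible if and only if every Borel probability measure $\nu$ on $E$ satisfies
$$
\int_0^1\sup_x\nu(\{y:|y-x|<r\})\,\frac{dr}r=\infty .
$$
\end{thm}

One would like a necessary and sufficient condition on the metric geometry of an arbitrary compact set. We prove that there is none, and that one does exist for the translation invariant form of the problem. Call a compact set $K\subset\R^d$ {\it thin} if for every $\eps>0$ there is an $\eps$-Lipschitz map $\gamma\colon[0,\infty)\to\R^d$ such that each $x\in K$ satisfies $|x-\gamma(t)|<\eps e^{-t}$ for some $t\ge0$.

\begin{thm}\label{transl}
{\rm(a)} Let $d\ge2$ and $c>1$. There is a compact set $K\subset\R_+^d$ of Hausdorff dimension $0$ which is not admissible, although $K+(\ln c,\dots,\ln c)$ is admissible.

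{\rm(b)} A compact set $K\subset\R^d$ is thin if and only if $(K+a)\cap\R_+^d$ is admissible for every $a\in\R^d$.
\end{thm}

Thus a compact family of hypercyclic operators may have no common hypercyclic vector and acquire one when all its members are multiplied by $c$. For a general set that is not thin, we have no exact criterion more explicit than the covering condition of \cite{BCM}. By (a), any such criterion must depend on the position of the set.

Finally, we find out which Hausdorff measures $\cH^g$ do give a sufficient condition. A {\it gauge} is a nondecreasing function $g$ with $g(0+)=0$.

\begin{thm}\label{gauge}
Let $d\ge2$ and let $g$ be a gauge. All compact sets $K\subset\R_+^d$ with $\cH^g(K)=0$ are admissible if and only if
$\liminf_{r\to0}g(r)(\ln\frac1r)^{d/(d-1)}>0$.
\end{thm}

Our notation is as follows. On $\R^d$ we use the maximum norm $|\cdot|$, and $U(x,r)$ is the open ball. Inequalities between vectors are coordinatewise, and $\one=(1,\dots,1)$. A {\it path} is a Lipschitz map defined on an interval; it has {\it speed at most $v$} if it is $v$-Lipschitz. The integer part of $r$ is $[r]$. For $\lambda\in\R_+^d$ we put $T_\lambda=e^{\lambda_1}B\oplus\dots\oplus e^{\lambda_d}B$. This operator acts on $(\ell^2)^d$ with the norm $\|f\|=\max_i\|f_i\|$.

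\section{Algorithm}

We first explain why paths enter the problem, and then outline the proof of Theorem \ref{main}. We work with the operators $T_\lambda$; the arguments of the multipliers are dealt with in Section \ref{complex}.

\subsection{Preliminary remarks}
The norms of the tails of a common hypercyclic vector determine a path of bounded speed that comes exponentially close to every parameter.

\begin{lem}\label{nec}
If $\Lambda\subset(0,b]^d$ is admissible, then there is a path $\gamma\colon[0,\infty)\to\R^d$ of speed at most $4db$ such that
\begin{equation}\label{liminf}
\liminf_{t\to\infty}e^t|\lambda-\gamma(t)|=0\qquad\text{for all }\lambda\in\Lambda .
\end{equation}
\end{lem}

{\bf Proof.} Let $f$ be a common hypercyclic vector. No $f_i$ is finitely supported, so $F_i(n)=-\ln\|B^nf_i\|$ is finite, and it is nondecreasing in $n$. For $\lambda\in\Lambda$, the orbit of $f$ under $T_\lambda$ accumulates at a vector whose components all have norm $1$. Hence $\liminf_n|n\lambda-F(n)|=0$.

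Replace $F_i(n)$ by the nearest point of $[0,bn]$. This preserves both the monotonicity and the last relation. Extend $F$ to $[1,\infty)$ by linear interpolation and put $p(x)=F(x)/x\in[0,b]^d$. Then $p_i'(x)\ge-b/x$, so $|p_i'|\le p_i'+2b/x$. The length $l(x)$ of $p$ on $[1,x]$ is therefore at most $db(1+2\ln x)$.

The function $t(x)=\frac12\ln x+\frac{l(x)}{4db}$ is an increasing bijection of $[1,\infty)$ onto $[0,\infty)$, and $t(x)\le\ln x+\frac14$. Define $\gamma(t(x))=p(x)$. This path has speed at most $4db$, and $e^{t(n)}|\lambda-\gamma(t(n))|\le e^{1/4}|n\lambda-F(n)|$. \qed

\medskip
For a measure $\mu$, let $\mu^*(r)$ be the supremum of $\mu\{x:\dist(x,\Gamma)\le r\}$ over all paths $\Gamma$ of length at most $1$. The next statement refines the arguments of Borichev and of \cite[Section 3]{BCM}.

\begin{lem}\label{meas}
If a compact set $K\subset\R_+^d$ carries a probability measure $\mu$ with $\int_0^1\mu^*(r)\,dr/r<\infty$, then $K$ is not admissible.
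\end{lem}

{\bf Proof.} Let $\gamma$ have speed at most $v\in\N$. The points within $e^{-m}$ of $\gamma([m,m+1])$ form a set of measure at most $v\mu^*(e^{-m})$. Since $\mu^*$ is monotone, these numbers have a finite sum. By the Borel--Cantelli lemma, (\ref{liminf}) fails for $\mu$-almost every $\lambda$. \qed

\subsection{Main idea}
Condition (\ref{test}) will be used to show that $K$ is thin. In a unit of time near the moment $t$, a slow path can make only about a fraction $1/L(K,e^{-t})$ of a full tour of $K$ at the precision $e^{-t}$. By (\ref{test}), these fractions have infinite sum. The difficulty is that a part of $K$ may be cheap to visit at one precision and expensive at another. We proceed in four steps.
\begin{enumerate}
\item[1)] Take nearly shortest tours of $K$ for a sequence of precisions, and parametrize them on one interval so that they stay close to each other.
\item[2)] Divide this interval among the tours, so that each gets a short share made of few pieces.
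\item[3)] Run through the shares one after another.
\item[4)] Sample the resulting path at the times $\ln k$ and build a vector from the samples.
\end{enumerate}
Steps 1--3 occupy Section 2, and Step 4 is made in Section 3. The sharpness statements are proved in Section 4.

\subsection{Notation}\label{notation}
Put $r_j=4^{-2^j}$. Given a compact set $K$, we fix a closed cube containing it and denote its side by $\Delta$. Truncating the coordinates moves any path into this cube without increasing its speed, its length, or its distances to the points of $K$.

\begin{lem}\label{sched}
Suppose that for every $\eta\in(0,1)$ and every sufficiently large $p$ there are $q\ge p$ and paths $\Gamma_p,\dots,\Gamma_q$ such that $\Gamma_j$ has length at most $\eta2^j$, and each point of $K$ is within $7r_j$ of $\Gamma_j$ for some $j$. Then $K$ is thin.
\end{lem}

{\bf Proof.} Given $\eps\in(0,1)$, take $\eta=\eps/3$ and move the paths into the cube. During the time $[2^{j-1},2^j]$, let $\gamma$ go to the initial point of $\Gamma_j$ and then run through $\Gamma_j$. At all other times let it rest. For large $p$ and all $j\ge p$, the required speed $(\Delta+\eta2^j)/2^{j-1}$ is at most $\eps$, and $7r_j<\eps e^{-2^j}$. \qed

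\medskip
We also use the classical fact that $n$ points of the cube lie on a path of length at most
\begin{equation}\label{few}
C_d\,\Delta\,n^{1-1/d}.
\end{equation}
To see it, cut the cube into $\lceil n^{1/d}\rceil^d$ equal cells and visit them in an order in which consecutive cells share a face.

\section{Main construction}

In this section we prove that the sets in the positive parts of Theorems \ref{main}, \ref{cyl} and \ref{gauge} are thin.

\subsection{Simultaneous parametrization}

\begin{lem}\label{param}
Let $0<\rho_k\le1$, $\rho_{k+1}\le\rho_k/2$ and $l_k\ge L(K,\rho_k)$, for indices from $1$ to $q$. There are paths $\gamma_1,\dots,\gamma_q$ on a common compact interval $I$ such that
\begin{enumerate}
\item[i)] the length of $\gamma_k$ is at most $12(l_1+\dots+l_k)$;
\item[ii)] for each $x\in K$ there is $s\in I$ with $|x-\gamma_k(s)|\le7\rho_k$ for all $k$.
\end{enumerate}
\end{lem}

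{\bf Proof.} Choose paths $\Gamma_k$ of length at most $l_k$ that pass within $\rho_k$ of every point of $K$, and put $\gamma_1=\Gamma_1$. Suppose that $\gamma_1,\dots,\gamma_k$ are defined and that $\gamma_k$ passes within $\rho_k$ of every point of $K$.

Cut $\Gamma_{k+1}$ into at most $1+l_{k+1}/\rho_k\le2l_{k+1}/\rho_k$ arcs of length at most $\rho_k$. Keep only the arcs that come within $\rho_{k+1}$ of $K$. Each of them contains a point within $2\rho_k$ of some $\gamma_k(s)$. Hence it lies on a loop based at $\gamma_k(s)$ which has length at most $6\rho_k$ and stays within $3\rho_k$ of $\gamma_k(s)$.

For each kept arc, insert a new interval into the parameter interval at the corresponding point $s$. On the inserted intervals let $\gamma_1,\dots,\gamma_k$ rest, and let $\gamma_{k+1}$ run through the loops. Elsewhere put $\gamma_{k+1}=\gamma_k$. The lengths and mutual distances of the old paths do not change. The new path passes within $\rho_{k+1}$ of every point of $K$, is longer than $\gamma_k$ by at most $12l_{k+1}$, and satisfies $|\gamma_{k+1}-\gamma_k|\le3\rho_k$.

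This gives i). For ii), choose $s$ with $|x-\gamma_q(s)|\le\rho_q$. Then $|x-\gamma_k(s)|\le\rho_q+3(\rho_k+\dots+\rho_{q-1})\le7\rho_k$. \qed

\subsection{Division of the interval}
The next lemma is a fair division statement with unequal shares; compare \cite{CNS}, where the total number of cuts is estimated. We need instead a bound on the number of pieces of the $k$-th share that does not depend on the number of shares. We use the convention $b/0=\infty$.

\begin{lem}\label{divide}
Let $\nu_1,\dots,\nu_q$ be finite non-atomic Borel measures on a compact interval $I$, and let $b_1,\dots,b_q>0$ satisfy $\sum_kb_k/\nu_k(I)\ge2$. Then $I=A_1\cup\dots\cup A_q$, where $\nu_k(A_k)\le b_k$ and $A_k$ is a union of at most $k$ intervals.
\end{lem}

{\bf Proof.} We choose the $A_k$ in turn. The remainder $R_k=I\setminus\bigcup_{j<k}A_j$ will always be a union of at most $k$ intervals, and will satisfy
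$$
\Sigma_k=\sum_{j\ge k}\frac{b_j}{\nu_j(R_k)}\ge2 .
$$
This holds for $R_1=I$. If $\nu_k(R_k)\le b_k$, put $A_k=R_k$, leave the later sets empty, and stop. Since $\Sigma_q\ge2$, this happens at $k=q$ at the latest.

Otherwise $\theta=b_k/\nu_k(R_k)<1$, and $n=\lceil1/\theta\rceil$ satisfies $2\le n\le2/\theta$. Partition $I$ into intervals $I_1,\dots,I_n$ with $\nu_k(R_k\cap I_i)=\nu_k(R_k)/n\le b_k$. For every $j>k$, the average of $\nu_j(R_k\setminus I_i)$ over $i$ equals $(1-\frac1n)\nu_j(R_k)$. By the convexity of $1/x$,
$$
\frac1n\sum_{i=1}^n\sum_{j>k}\frac{b_j}{\nu_j(R_k\setminus I_i)}\ge\frac{\Sigma_k-\theta}{1-1/n}\ge\frac{2-\theta}{1-\theta/2}=2 .
$$
Choose $i$ for which the inner sum is at least $2$, and put $A_k=R_k\cap I_i$. This set is a union of at most $k$ intervals. The set $R_{k+1}=R_k\setminus I_i$ is a union of at most $k+1$ intervals, and $\Sigma_{k+1}\ge2$. \qed

\subsection{Verification of thinness}\label{thin}

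\subsubsection{Sets satisfying {\rm(\ref{test})}}
The part of the integral (\ref{test}) over $[r_{j+1},r_j]$ is at most $2^j\ln4/L(K,r_j)$. Therefore the nondecreasing sequence $L_j=\max\{2^j,L(K,r_j)\}$ satisfies $\sum_j2^j/L_j=\infty$.

Group the indices $j$ according to the value of $[\log_2L_j]$. Each group is finite; let $J$ be the set of their last elements. The sum of $2^i/L_i$ over the group ending at $j$ is at most $4\cdot2^j/L_j$. Also, different elements of $J$ have different values of $[\log_2L_j]$. Hence
$$
\sum_{j\in J}\frac{2^j}{L_j}=\infty,\qquad\text{and}\qquad\sum_{i\in J,\ i\le j}L_i\le4L_j\quad\text{for }j\in J .
$$

Fix $\eta$, and let $p\ge1$ be so large that $j\Delta\le\eta2^{j-1}$ for $j\ge p$. Choose $p\le j_1<\dots<j_q$ in $J$ so that the numbers $b_k=\eta2^{j_k-1}$ satisfy $\sum_kb_k/(48L_{j_k})\ge2$. Apply Lemma \ref{param} with $\rho_k=r_{j_k}$ and $l_k=L_{j_k}$, and move the paths $\gamma_k$ into the cube. The measure $d\nu_k=|\gamma_k'(s)|\,ds$ has mass at most $48L_{j_k}$, so Lemma \ref{divide} applies and gives sets $A_k$.

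Let $\Gamma_{j_k}$ follow $\gamma_k$ on the closures of the intervals that make up $A_k$, with straight segments in between. Its length is at most $b_k+k\Delta\le\eta2^{j_k}$, because $k\le j_k$. For the remaining indices $j$, and when $A_k$ is empty, take constant paths. If $x\in K$, the point $s$ from Lemma \ref{param} belongs to some $A_k$, and then $x$ is within $7r_{j_k}$ of $\Gamma_{j_k}$. By Lemma \ref{sched}, $K$ is thin. \qed

\subsubsection{Cylinders}
Let $E$ satisfy the condition of Theorem \ref{cyl}. We show that $K=[0,1]\times E$ is thin, using duality as in the proofs of Frostman's lemma. Let $\cQ_j$ be the family of half-open dyadic cubes of side $r_j$ in $\R^{d-1}$ that meet $E$. Fix $\eta\in(0,1)$ and $p\ge2$.

We claim that for some $q$ there are weights $x_Q\ge0$, $Q\in\cQ_p\cup\dots\cup\cQ_q$, with
\begin{equation}\label{weights}
\sum_{Q\in\cQ_j}x_Q\le\eta2^{j-2}\quad(p\le j\le q),\qquad\sum_{Q\ni y}x_Q\ge2\quad(y\in E).
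\end{equation}
For a given $q$, the second condition has to be checked at just one point of $E$ in each cube of $\cQ_q$. If there are no such weights, the finite-dimensional minimax theorem gives a probability measure $\nu_q$ on these points with
$$
\sum_{j=p}^q\eta2^{j-2}\max_{Q\in\cQ_j}\nu_q(Q)\le2 .
$$
Suppose that this happens for all $q$, and let $\nu$ be a weak limit point of $(\nu_q)$. A ball $U(x,r_j)$ meets at most $3^{d-1}$ cubes of $\cQ_j$, and the measure of an open set is lower semicontinuous under weak limits. So $\sum_{j\ge p}2^j\sup_x\nu(U(x,r_j))<\infty$. Since $\ln(r_j/r_{j+1})=2^j\ln4$, this contradicts the condition on $E$. The claim is proved.

Now discard the cubes $Q\in\cQ_j$ with $x_Q<j^{-2}$. At most $j^22^j$ cubes of $\cQ_j$ remain. The second sum in (\ref{weights}) is still at least $1$, because $\sum_{j\ge2}j^{-2}<1$. For a remaining cube $Q$, let $a_Q$ be the total weight of the remaining cubes that strictly contain it. Choose $y_Q\in E\cap Q$ and put $I_Q=[a_Q,a_Q+x_Q]\cap[0,1]$.

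For each $y\in E$, the intervals $I_Q$ with $Q\ni y$ cover $[0,1]$. Thus every point of $K$ is within $r_j$ of a segment $I_Q\times\{y_Q\}$ with $Q\in\cQ_j$, for some $j$. Let $\Gamma_j$ visit one end of each nonempty segment with $Q\in\cQ_j$, and run along that segment and back. By (\ref{few}), this can be done with length at most
$$
\eta2^{j-1}+C_d\Delta(j^22^j)^{1-1/d}.
$$
For large $p$ this is at most $\eta2^j$, and Lemma \ref{sched} applies. \qed

\subsubsection{Small sets}
Let $d\ge2$ and $\beta=1-1/d$. Suppose that $K$ is compact, $\cH^g(K)=0$, and the lower limit in Theorem \ref{gauge} is positive. Then for every $\eta>0$ we can cover $K$ by finitely many balls $U(x_i,\rho_i)$ with $x_i\in K$, $1>\rho_1\ge\rho_2\ge\cdots$ and $\sum_i(\ln\frac1{\rho_i})^{-1/\beta}\le\eta$. It follows that $\rho_i\le\exp(-(i/\eta)^\beta)$.

Apply (\ref{few}) to the successive groups $2^m\le i<2^{m+1}$. We get a path that reaches $x_i$ after a length of at most $Ci^\beta$, where $C$ depends only on $d$ and $\Delta$. At speed $\eps<1$ it arrives at $x_i$ at a time $t_i\le Ci^\beta/\eps$. If $\eta^{-\beta}\ge C/\eps+\ln(1/\eps)$, then $\rho_i\le\eps e^{-t_i}$ for all $i$. So $K$ is thin. \qed

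\section{Common hypercyclic vector}

\subsection{Construction of the vector}
An {\it $N$-chain} for $K$ is a finite sequence of pairs $(n_k,y_k)\in\N\times\R^d$, $1\le k\le q$, such that, with $n_0=0$ and $y_0=0$,
$$
n_k-n_{k-1}\ge N,\qquad y_k-y_{k-1}\ge N\one,\qquad\min_{1\le k\le q}|n_k\lambda-y_k|\le\frac1N\quad(\lambda\in K).
$$
The following lemma is essentially one implication of \cite[Theorem 2.2]{BCM}. We include its short proof.

\begin{lem}\label{chain}
If a compact set $K\subset\R_+^d$ has an $N$-chain for every $N$, then the vectors hypercyclic for all $T_\lambda$, $\lambda\in K$, form a dense $G_\delta$ set.
\end{lem}

{\bf Proof.} For a nonempty open set $W\subset(\ell^2)^d$, let $G(W)$ be the set of vectors whose orbit under every $T_\lambda$, $\lambda\in K$, meets $W$. It is open because $K$ is compact. By Baire's theorem it is enough to show that it is dense.

Take finitely supported vectors $u\in(\ell^2)^d$ and $w\in W$. Let $N$ be so large that $B^Nu_i=B^Nw_i=0$ for all $i$. With $S$ the forward shift, put
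$$
f_i=u_i+\sum_{k=1}^qe^{-y_{k,i}}S^{n_k}w_i,\qquad i=1,\dots,d .
$$
Then $\|f-u\|\le\|w\|/(e^N-1)$. Given $\lambda\in K$, choose $k$ with $|n_k\lambda-y_k|\le1/N$. We have
$$
(e^{\lambda_i}B)^{n_k}f_i=e^{n_k\lambda_i-y_{k,i}}\Big(w_i+\sum_{j>k}e^{y_{k,i}-y_{j,i}}S^{n_j-n_k}w_i\Big),
$$
so that
$$
\|T_\lambda^{n_k}f-w\|\le\|w\|\Big(e^{1/N}-1+\frac{e^{1/N}}{e^N-1}\Big).
$$
For large $N$, the vector $f$ lies in $G(W)$ and is as close to $u$ as we wish. \qed

\subsection{Proof of hypercyclicity for thin sets}\label{hyp}
Let $K\subset[a,b]^d$ be thin, where $a>0$. We construct an $N$-chain by the harmonic discretization used in \cite{CS}. Choose an integer $M\ge\max\{N,2N/a\}$ and put $\eps=\min\{a/2,1/(2MN)\}$. Take $\gamma$ from the definition of thinness, and truncate it so that it lies in $[a,b]^d$. By compactness, there is $q$ such that the balls $U(\gamma(t),\eps e^{-t})$ with $e^t\le q$ cover $K$. Put
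$$
n_k=kM,\qquad y_k=kM\gamma(\ln k),\qquad1\le k\le q .
$$
Then $y_1\ge N\one$. Since $k\ln(1+1/k)\le1$,
$$
y_{k+1}-y_k=M\gamma(\ln(k+1))+kM\big(\gamma(\ln(k+1))-\gamma(\ln k)\big)\ge M(a-\eps)\one\ge N\one .
$$
If $|\lambda-\gamma(t)|<\eps e^{-t}$ and $k=[e^t]$, then $|\lambda-\gamma(\ln k)|\le2\eps/k$. Hence $|n_k\lambda-y_k|\le2M\eps\le1/N$.

By Lemma \ref{chain} and Baire's theorem, the operators $T_\lambda$, $\lambda\in\Lambda$, have a dense $G_\delta$ set of common hypercyclic vectors whenever $\Lambda\subset\R_+^d$ is a countable union of thin compact sets. \qed

\subsection{Complex case}\label{complex}
We use the following theorem of Shkarin \cite[Corollary 4.1]{Sh}. {\it Let $f$ be hypercyclic for a continuous linear operator $T$ on a topological vector space $X$, and let the nonnegative powers of $\zeta$ be dense in a compact group $G$. Then $\{(T^nf,\zeta^n),\ n\ge0\}$ is dense in $X\times G$.}

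Write $z_i=\zeta_ie^{\lambda_i}$ with $|\zeta_i|=1$. Let $G$ be the closure of the powers of $\zeta=(\zeta_1,\dots,\zeta_d)$ in the $d$-torus; it is a compact group. The map $(h,\xi)\mapsto(\xi_1h_1,\dots,\xi_dh_d)$ from $(\ell^2)^d\times G$ to $(\ell^2)^d$ is continuous and onto. So every hypercyclic vector of $T_\lambda$ is hypercyclic for $z_1B\oplus\dots\oplus z_dB$.

Thin sets remain thin under translations and under passage to compact subsets. Therefore Sections \ref{thin} and \ref{hyp} now prove the first part of Theorem \ref{main} and the sufficiency in Theorems \ref{cyl} and \ref{gauge}. They also prove that $(K+a)\cap\R_+^d$ is admissible for every thin $K$ and every $a$.

\section{Sharpness}

A coordinate projection of an admissible set is admissible. So a non-admissible set in $\R_+^2$ gives one in $\R_+^d$, $d>2$, if we append constant coordinates.

\subsection{Curves}
We use snowflake curves in which the generator is chosen anew at each level, as in \cite{Ro}. Let $\sigma>0$, and let $1\le w_0\le w_1\le\cdots$ satisfy $\sum1/w_k<\infty$. Put $u_0=1$. Let $u_{k+1}=\frac43u_k$ if this number is at most $w_{k+1}$, and let $u_{k+1}=u_k$ otherwise. Then $u_k\le w_k$ and
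$$
\frac1{u_{k+1}}\le\frac3{4u_k}+\frac4{3w_{k+1}},
$$
so $\sum1/u_k<\infty$. Put $\ell_k=\sigma4^{-k}u_k$.

We construct plane polygonal lines $P_k$ with $4^k$ sides of Euclidean length $\ell_k$. The line $P_0$ is a segment. If $\ell_{k+1}=\ell_k/4$, cut each side of $P_k$ into four equal parts. If $\ell_{k+1}=\ell_k/3$, replace each side by the four segments of the von Koch construction, with the peak on the left. On the left of each side, erect the isosceles triangle with base angles $\pi/6$. In both cases the four new triangles lie in the old one and have disjoint interiors.

The constant speed parametrizations of $P_k$ on $[0,1]$ converge to a curve $\varphi$. It maps the $i$-th interval of length $4^{-k}$ into the $i$-th triangle of level $k$. Translate it into $\R_+^2$, let $K$ be its range, and let $\mu$ be the image of Lebesgue measure.

By comparing areas, a ball of radius $3\ell_k$ meets a bounded number of triangles of level $k$, so its measure is $O(4^{-k})$. The $\ell_k$-neighbourhood of a path of length at most $1$ is covered by at most $1+1/\ell_k$ such balls. Hence $\mu^*(\ell_k)=O(1/u_k)$. Since $\ell_k/\ell_{k+1}\le4$, Lemma \ref{meas} shows that $K$ is not admissible.

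\subsubsection{End of the proof of Theorem \ref{main}}
Take $\sigma=1$ and $w_k=\Phi(3^{-k})$; the hypothesis on $\Phi$ gives $\sum1/w_k<\infty$. If $\ell_{k+1}\le r<\ell_k$, then $r<3^{-k}$, and the line $P_{k+1}$ shows that $L(K,r)\le1+u_{k+1}\le1+\frac43w_k\le3\Phi(r)$. \qed

\subsubsection{Part {\rm(a)} of the Corollary}
Put $\rho_k=\omega(4^{-k})$ and $w_k=4^k\rho_k/\omega(1)$. By concavity $w_k$ is nondecreasing, and Osgood's condition is equivalent to $\sum1/w_k=\infty$.

If this series converges, take the curve above with $\sigma=\omega(1)/8$. For $4^{-k-1}<|s-t|\le4^{-k}$ we get $|\varphi(s)-\varphi(t)|\le2\ell_k\le\rho_k/4\le\omega(|s-t|)$.

Suppose that it diverges, and let $K$ be the range of a curve with modulus $\omega$. The inscribed polygonal lines show that $L(K,\rho_k)=O(w_k)$. So (\ref{test}) follows from the divergence of
$$
\sum_k\frac{\ln(\rho_k/\rho_{k+1})}{w_{k+1}}=\sum_k\frac{\ln4-\ln(w_{k+1}/w_k)}{w_{k+1}} .
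$$
This series does diverge, because $\frac{\ln(w_{k+1}/w_k)}{w_{k+1}}\le\frac1{w_k}-\frac1{w_{k+1}}$. \qed

\subsection{Cantor sets and cylinders}

\subsubsection{Part {\rm(c)} of the Corollary}
Put $W_k=\sum_{i\le k}4^i\ell_i$. The boundaries of the squares of levels at most $k+1$ form a connected graph of length at most $4W_{k+1}\le10W_k$. Thus $L(K,r)=O(W_k)$ for $r\ge\ell_{k+1}$, and the divergence of the series implies (\ref{test}).

For the converse, let $\mu$ give mass $4^{-k}$ to each square of level $k$. Distinct squares of level $i$ are at least $\ell_i$ apart, and $\ell_{i+1}/2\le\ell_i/6$. Hence the shells
$$
\{x:\ell_i/6<\dist(x,Q)<\ell_i/2\},
$$
where $Q$ is a square of level $i$, are pairwise disjoint over all $Q$ and $i$.

Suppose that the closed $(\ell_k/6)$-neighbourhood of a path of length at most $1$ has measure $\theta$. For each $i\le k$, the path comes within $\ell_i/6$ of at least $\theta4^i$ squares of level $i$. If there are two or more such squares, it crosses the shell of each. Therefore
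$$
1\ge\sum_{i\le k}(\theta4^i-1)\frac{\ell_i}3\ge\frac{\theta W_k}3-\frac{\ell_0}2 .
$$
So $\mu^*(\ell_k/6)=O(1/W_k)$, and Lemma \ref{meas} applies when the series converges. \qed

\subsubsection{Part {\rm(b)} of the Corollary}
For each $i\ge0$ choose a $2^{-i}$-net in $K$ with $\cN(K,2^{-i})$ points. Join each point of a net to a nearest point of the preceding net. Going around the resulting trees gives
$$
L(K,2^{-k})\le C+4\sum_{i\le k}2^{-i}\cN(K,2^{-i})=O(k\ln k),
$$
which implies (\ref{test}). For $\alpha>1$, take the Cantor set with $\ell_k=4^{-k}\ln^\alpha(k+k_0)$, where $k_0$ is large. It has $\cN(K,r)=O(\frac1r(\ln\ln\frac1r)^\alpha)$, and it is not admissible by (c), since $W_k\asymp k\ln^\alpha k$. \qed

\subsubsection{End of the proof of Theorem \ref{cyl}}
Suppose that the integral converges for some $\nu$. Let $\mu$ be the product of Lebesgue measure on $[1,2]$ and $\nu$. For $r\le1$, the $r$-neighbourhood of a path of length at most $1$ is covered by at most $2/r$ open balls of radius $3r$. So $\mu^*(r)\le12\sup_x\nu(U(x,3r))$. By Lemma \ref{meas}, $[1,2]\times E$ is not admissible. \qed

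\subsection{Translates}
We prove Theorem \ref{transl}(a) and the necessity in Theorem \ref{gauge} by one construction. Each cube of a Cantor set will have its own time interval in which its children can be visited. This staggering was suggested by the examples for the firefighter problem in \cite{CC}.

Let $g$ be a gauge for which the lower limit in Theorem \ref{gauge} is $0$. Our set will have $\cH^g(K)=0$. The choice $g(r)=(\ln\frac1r)^{-3}$, for small $r$, gives $\dim_HK=0$.

\subsubsection{Definition of the set}
Put
$$
a=\ln c,\qquad V=\min\{a/4,1\},\qquad v=6^{-d-2}V,\qquad b=\frac v{4d}.
$$
Start with a closed cube $Q_1\subset(0,b]^d$. Its side is less than $6^{-d}/12$. We number the cubes $Q_1,Q_2,\dots$ generation by generation, and treat them in this order.

Suppose that $Q_k$ has side $\delta$. Choose an integer $n\ge36$ and put
$$
s=\delta/n,\qquad D=D_k=sn^d/V=\delta n^{d-1}/V .
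$$
Cut $Q_k$ into $n^d$ cells of side $s$. The {\it children} of $Q_k$ are the closed cubes of side $e^{-2D}$ concentric with these cells. With $D_0=0$, we require that
\begin{equation}\label{choice}
e^{-2D}<s,\qquad se^{D/2}\ge k,\qquad D_k\ge2D_{k-1}+k,\qquad n^dg(e^{-2D})\le2^{-k}.
\end{equation}
The first three conditions hold for all large $n$. For the last one, take a very small $\rho$ for which $g(\rho)(\ln\frac1\rho)^{d/(d-1)}$ is very small, and let $n$ be the least integer with $e^{-2D}\le\rho$. Then $n^d\le C(\ln\frac1\rho)^{d/(d-1)}$ with $C$ independent of $\rho$, and $g(e^{-2D})\le g(\rho)$.

Let $K$ be the set of points that lie in a cube of every generation. It is compact, and $\cH^g(K)=0$ by the last condition in (\ref{choice}).

\subsubsection{The set $K$ is not admissible}
Let $\gamma$ have speed at most $v=4db$. For a cube $Q$ of side $\delta$ put $\tau(Q)=3\ln(1/\delta)$. Call $Q$ {\it free} if
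$$
\dist(\gamma(t),Q)\ge e^{-t}\qquad\text{whenever }\tau(Q_1)\le t<\tau(Q).
$$
The cube $Q_1$ is free. We show that every free cube $Q$ has a free child. A child that is not free is at distance less than $e^{-t}$ from $\gamma(t)$ for some $t\in[\tau(Q),6D)$. There are two cases.

{\it Case $1$: $e^{-t}\ge s$.} Then the whole cell of the child is within $2e^{-t}$ of $\gamma(t)$. For $u=\tau(Q)+m$, $m=0,1,\dots$, the arc $\gamma([u,u+1])$ has length at most $1$, so it is covered by at most $2e^u$ closed balls of radius $e^{-u}$. Hence the cells with $t\in[u,u+1]$ lie in at most $2e^u$ cubes of side $6e^{-u}$. The total volume of the cells in Case 1 is thus at most
$$
2\cdot6^d\sum_{m\ge0}e^{-(d-1)(\tau(Q)+m)}\le4\cdot6^d\delta^{3(d-1)}\le4\cdot6^d\delta^{d+1}\le\delta^d/3 .
$$
So this case concerns at most $n^d/3$ children.

{\it Case $2$: $e^{-t}<s$.} The arc $\gamma([0,6D])$ is covered by at most $1+6vD/s=1+6^{-d-1}n^d$ closed balls of radius $s$. The child meets one of the concentric balls of radius $2s$, and each of these meets at most $6^d$ cells. So this case concerns at most $6^d+n^d/6\le n^d/3$ children.

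Thus some child is free. A nested sequence of free cubes gives a point $\lambda\in K$ with $e^t|\lambda-\gamma(t)|\ge1$ for all $t\ge\tau(Q_1)$. By Lemma \ref{nec}, $K$ is not admissible. This completes the proof of Theorem \ref{gauge}. \qed

\subsubsection{The set $K+a\one$ is admissible}
Order the centres $x_1,\dots,x_{n^d}$ of the children of $Q_k$ so that $|x_{i+1}-x_i|=s$. Put
$$
t_i=\frac D2+\frac{is}{2V}\in[D/2,D],\qquad m_i=[e^{t_i}],\qquad y_i=m_i(x_i+a\one).
$$
By (\ref{choice}), $m_{i+1}-m_i\ge e^{t_i}s/(2V)-1\ge k/2-1$. Since $a\ge4V$, every coordinate of
$$
y_{i+1}-y_i=(m_{i+1}-m_i)(x_{i+1}+a\one)+m_i(x_{i+1}-x_i)
$$
is at least $a(e^{t_i}s/(2V)-1)-e^{t_i}s\ge e^{t_i}s-a\ge k-a$. If $\lambda-a\one$ lies in the $i$-th child, then $|m_i\lambda-y_i|\le e^{-D}\le e^{-k}$.

Now compare consecutive cubes. The last pair $(m,y)$ for $Q_{k-1}$ has $m\le e^{D_{k-1}}$ and $y\le(a+1)m\one$. The first pair $(m',y')$ for $Q_k$ has $m'\ge e^{k/2}e^{D_{k-1}}-1$ and $y'\ge am'\one$. So $m'-m$ and all coordinates of $y'-y$ tend to infinity with $k$.

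Consequently, for any $N$, the pairs attached to all the cubes of a sufficiently late generation, taken in order, form an $N$-chain for $K+a\one$. Lemma \ref{chain} and Section \ref{complex} complete the proof of Theorem \ref{transl}(a). \qed

\subsubsection{End of the proof of Theorem \ref{transl}{\rm(b)}}
Suppose that $(K+a)\cap\R_+^d$ is admissible for all $a$, and fix $\eps>0$. Write $K$ as a union of compact sets $K_1,\dots,K_m$, each of which has a translate in $(0,\eps/(4d)]^d$. These translates are admissible. By Lemma \ref{nec}, there are paths $\gamma_i$ of speed at most $\eps$ that satisfy (\ref{liminf}) on $K_i$.

Suppose that $\gamma$ has been defined on a bounded time interval, and that the balls $U(\gamma(t),\eps e^{-t})$ already cover $K_1,\dots,K_{i-1}$. Let $\gamma$ move to $\gamma_i(0)$ at speed $\eps$, arriving at a time $t_i$, and continue as $\gamma_i(t-t_i)$. By (\ref{liminf}), the balls $U(\gamma(t),\eps e^{-t})$ with $t\ge t_i$ cover $K_i$. By compactness, a bounded time suffices for this. After $m$ such steps all of $K$ is covered, so $K$ is thin. \qed

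\vskip0.3cm
Of the space $\ell^2$ we used only that the finitely supported vectors are dense, that $B$ is a contraction, and that $S$ is an isometry. All the results therefore hold on $\ell^p$, $1\le p<\infty$, and on $c_0$.

\end{document}
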